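\documentclass[12pt,a4paper,final]{iopart}
\usepackage{iopams}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A quadratic-scaling Multiple Scattering method]{A quadratic-scaling Multiple Scattering method with controlled error and an accuracy-independent leading cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a Multiple Scattering formalism which goes beyond the partitioning of the scattering matrix $I-tg$ by angular momentum [J.~Xu, K.~Hatada, D.~S\'ebilleau and L.~Song, arXiv:1604.04846]. That method is cubic in the number $N$ of sites and has no error bound. We partition the scattering amplitudes instead into a local part and a small number of channels per supercell. For a compact cluster, all site-diagonal blocks and one block column of the scattering path operator are then obtained within any tolerance $\varepsilon$ in $cN^2+O((l_{max}+1)^6Nw^6)$ operations. Here $w$ is logarithmic in $N$, in $1/\varepsilon$ and in the conditioning of the cluster and of its subclusters. For non-overlapping spheres, the mean of $c$ over an energy window is bounded independently of $N$, $\varepsilon$ and the angular momentum cutoff $l_{max}$. For space-filling cells, we bound $c$ in terms of the blocks of $tg$ between overlapping neighbours and of the density of resonances. No periodicity, screening potential or decay of the Green's function is assumed. The results are proved analytically and are asymptotic in $N$.
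\end{abstract}

\section{Introduction}

Multiple Scattering (MS) theory goes back to Korringa, Kohn and Rostoker (KKR) \cite{K,KR}. It is now a standard tool for electronic structure and spectroscopy \cite{Ebert}, both in the Muffin-Tin (MT) approximation and in its Full-Potential (FP) form \cite{Hatada}. For a large cluster, most of the time is spent on the scattering path operator $\tau=(I-tg)^{-1}t$, where $t$ contains the single-site transition matrices and $g$ the structure constants. With $N$ sites and a cutoff $l_{max}$, a direct inversion needs about $(l_{max}+1)^6N^3$ operations per energy.

Zhang and Butler \cite{ZB} lowered the prefactor by dropping the phase shifts above a smaller cutoff $l_{pt}$ (see also Ref.~\cite{Alam}). Xu {\it et al.} \cite{Xu} kept these phase shifts, replaced the high-$l$ block of $I-tg$ by the unit matrix and made one coupling block sparse. This was much more accurate in their tests. The cost remains of order $(l_{pt}+1)^6N^3$, and no bound on the error is given.

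The exponent can be lowered too. Screening \cite{Zeller} makes the structure constants short-ranged. Nested dissection \cite{George} and selected inversion \cite{ET} then give the diagonal of the inverse in $O(N^2)$ operations, as they do for localized orbitals \cite{Ozaki}. The prefactor is $(l_{max}+1)^6r_c^3$, where the screening range $r_c$ grows as $\ln(1/\varepsilon)$ for a tolerance $\varepsilon$. Downfolding \cite{Andersen} can replace $l_{max}$ by $l_{pt}$ here, but leaves the factor $r_c^3$. Linear scaling is reached when $\tau$ decays fast enough to be truncated in space \cite{LSMS,Thiess,LiChen}.

However, in all these methods a higher accuracy is paid for in the leading term of the cost. We show that this can be avoided. For a compact cluster, our formalism gives the result of the full $l_{max}$ calculation within $\varepsilon$ in
\begin{equation}
N_{op}\le cN^2+C(l_{max}+1)^6N\ln^6(N\chi/\varepsilon)
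\end{equation}
operations, where $\chi$ measures the conditioning. The price of accuracy now stands in a term which is nearly linear in $N$. The precise statement, with the bounds on $c$, is in Sec.~\ref{sec_main}.

Several ingredients are borrowed. The splitting into a local solution and a few singular vectors of a local problem is due to Babu\v{s}ka and Lipton \cite{BL}. Ma, Alber and Scheichl \cite{MAS} extended it to the Helmholtz equation, and suggested combining it with the least-squares matching of Monk and Wang \cite{MW}. Ref.~\cite{MASZ} reports numerically that the number of such vectors grows slowly with the wavenumber. Our count of channels uses the exponential weights of Combes and Thomas \cite{CT}, H\"ahner's periodic fundamental solution \cite{Haehner} and determinant estimates of Carleman type \cite{GK}. It is related to Molinari's counting of transfer-matrix exponents \cite{Molinari}. Our contribution is the MS solver built from these ingredients, with its error bound and its operation count.

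\section{Formalism}

\subsection{Green's function and normalization}
\label{sec_def}

The sites $\vec R_i$, empty cells included, lie within a distance $R\ge1$ of the origin. The unit of length is chosen so that any two sites are at least 1 apart. Cell $i$ is contained in an open bounding sphere $B_i$ of centre $\vec R_i$ and radius at most $\rho$. The energy is $E=\kappa^2$, with $0<|\kappa|\le\kappa_{max}$ and $\mathrm{Im}\,\kappa\ge0$. With real spherical harmonics, $J_L=j_lY_L$ and $H_L=-i\kappa h_l^+Y_L$, the free Green's function is
\begin{equation}
G_0(\vec r-\vec r\,')=-\frac{e^{i\kappa|\vec r-\vec r\,'|}}{4\pi|\vec r-\vec r\,'|}=\sum_LJ_L(\vec r_<)H_L(\vec r_>).
\label{eq:G0}
\end{equation}
It satisfies $(\nabla^2+\kappa^2)G_0=\delta(\vec r-\vec r\,')$. Norms of functions are $L^2$ norms. For a matrix or operator $X$, we write $s_1(X)\ge s_2(X)\ge\dots$ for the singular values, $\|X\|=s_1(X)$ and $\|X\|_{HS}^2=\sum_ks_k(X)^2$.

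Let $\nu^i_l$ be the norm of $J_L(\vec r-\vec R_i)$ on $B_i$. Let $u^i_L$ be equal to $J_L(\vec r-\vec R_i)/\nu^i_l$ in $B_i$ and zero outside. These functions are orthonormal for each site. We define
\begin{equation}
Ux=\sum_{iL}x^i_L\,\overline{u^i_L},\qquad (U^T\psi)^i_L=\int\overline{u^i_L}\,\psi\,d\vec r .
\end{equation}
A point belongs to a bounded number of spheres, so $\|U\|$ is bounded independently of $N$ and $l_{max}$.

From now on $t$, $g$ and $\tau$ denote the normalized matrices $\nu^{-1}t\nu^{-1}$, $\nu g\nu$ and $\nu^{-1}\tau\nu^{-1}$, with $n=(l_{max}+1)^2$ rows per site. This is a similarity transformation of $M=I-tg$, and we still have $\tau=M^{-1}t$. By Eq.~\ref{eq:G0}, $G_0\overline{u^j_L}=\nu^j_lH_L(\vec r-\vec R_j)$ outside $B_j$. The structure constants are the coefficients of the expansion of $H_L$ around another site, so that
\begin{equation}
g^{ij}=(U^TG_0U)^{ij}\quad\mbox{if $B_i$ and $B_j$ do not overlap.}
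\label{eq:g}
\end{equation}
As usual $g^{ii}=0$. We do not assume Eq.~\ref{eq:g} for overlapping spheres.

Two numbers describe the strength of the local scattering. The first is a bound $\theta$ on all $\|t^i\|$. The second is
\begin{equation}
\gamma=\max_{i,j}\cS(t^ig^{ij}),\qquad \cS(X)=\sum_k\ln[1+s_k(X)^2],
\end{equation}
where the maximum is over pairs of overlapping spheres. If there is no such pair, $\gamma=0$. The letter $C$ denotes constants which depend only on $\rho$, $\kappa_{max}$ and $\theta$, and may change from line to line.

We will often truncate spherical-wave expansions. Let $f$ be a regular free wave, i.e., a solution of $(\nabla^2+\kappa^2)f=0$, in a ball of radius $2r_0$. Let $\Pi f$ be the part of its expansion with $l\le l_0$. It is shown in Appendix A that
\begin{equation}
\|f-\Pi f\|_{r<r_0}\le e^{-l_0/2}\|f\|_{r<2r_0}\quad\mbox{if }l_0\ge4|\kappa|r_0 .
\label{eq:trunc}
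\end{equation}
On every concentric ball, $\Pi$ is an orthogonal projection.

\subsection{Partitioning into local amplitudes and channels}
\label{sec_part}

We tile space with cubes of side $w$, called supercells, centred at $\vec c_\alpha=w\alpha$ with $\alpha\in\mathbb{Z}^3$. We take $\max(12,10\rho)\le w\le R$ and set
\begin{equation}
\fl \delta=e^{-w/2},\qquad l_w=\lceil(1+12\kappa_{max})w\rceil,\qquad l_\infty=\lceil(1+8\kappa_{max})R\rceil .
\end{equation}
The distance between two supercells is the largest difference of their indices, and they are adjacent if it equals 1. We write $B_\alpha(r)$ for the ball of centre $\vec c_\alpha$ and radius $r$, and $\Pi_\alpha$ for the truncation at $l_w$ around $\vec c_\alpha$.

The neighbourhood $\cN_\alpha$ consists of the sites of all supercells within distance 6 of $\alpha$. Those within distance 1 form the core $\cC_\alpha$, and the others form the rim $\cR_\alpha$. For each supercell which contains sites, $M_\alpha$ is the scattering matrix of the subcluster $\cN_\alpha$. We suppose that
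\begin{equation}
\|M\|,\ \|M^{-1}\|,\ \|M_\alpha^{-1}\|\le\chi
\label{eq:chi}
\end{equation}
for some $\chi\ge2$. A similar condition on subclusters is used in Ref.~\cite{LiChen}. We write $O^*(X)$ for a quantity bounded by $C(R\chi)^kX$, with an absolute exponent $k$.

The wave radiated by a vector of amplitudes $x$ is split as
\begin{equation}
G_0Ux=\psi^{near}_\alpha[x]+\psi^{far}_\alpha[x],
\end{equation}
where the first term comes from the sites of $\cN_\alpha$. The second is a regular free wave in $B_\alpha(6w)$. The spheres of the core lie in $B_\alpha(3w)$, so Eq.~\ref{eq:g} gives
\begin{equation}
(Mx)_i=(M_\alpha x_{\cN_\alpha})_i-(tU^T\psi^{far}_\alpha[x])_i\quad\mbox{for }i\in\cC_\alpha .
\label{eq:split}
\end{equation}
Now let $Mx=y$ with $\|y\|\le1$. We take the rows of $\cN_\alpha$, move the terms of the outside sites to the right, and apply $M_\alpha^{-1}$. On the sites of $\alpha$ itself, this gives
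\begin{equation}
x_\alpha=x^{loc}_\alpha+[M_\alpha^{-1}]_{\alpha\,\cC_\alpha}\,tU^T\psi^{far}_\alpha[x]+[M_\alpha^{-1}]_{\alpha\,\cR_\alpha}\,y' .
\label{eq:three}
\end{equation}
Here $x^{loc}_\alpha=[M_\alpha^{-1}y_{\cN_\alpha}]_\alpha$. The vector $y'$ is the action of the outside sites on the rim, and $\|y'\|\le\chi^2$.

We define the channels of $\alpha$ as the space spanned by two sets of vectors:

(i) the vectors $[M_\alpha^{-1}]_{\alpha\,\cC_\alpha}tU^TJ_L(\vec r-\vec c_\alpha)$ with $l\le l_w$;

(ii) the left singular vectors of $[M_\alpha^{-1}]_{\alpha\,\cR_\alpha}$ whose singular values exceed $\delta$.

\noindent Let the columns of $Q_\alpha$ be an orthonormal basis of this space. It does not depend on $y$. By Eq.~\ref{eq:three}, and Eq.~\ref{eq:trunc} with $r_0=3w$, there are coefficients $\xi_\alpha$ such that
\begin{equation}
\|x_\alpha-x^{loc}_\alpha-Q_\alpha\xi_\alpha\|=O^*(\delta).
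\label{eq:approx}
\end{equation}

The number of channels depends on the resonances of the subcluster. If $\mu_j$ are the eigenvalues of $M_\alpha$, we define the resonance density
\begin{equation}
\lambda_\alpha=\frac{\cL(M_\alpha)}{w^3},\qquad \cL(M_\alpha)=\sum_{|\mu_j|<1/2}\ln\frac{1}{2|\mu_j|},
\end{equation}
with $\lambda_\alpha=0$ for a supercell without sites. In Appendix B we prove that
\begin{eqnarray}
\mathrm{rank}\,Q_\alpha\le C(1+\gamma+\lambda_\alpha)\,w^2, \label{eq:rank}\\
\lambda_\alpha\le C(1+\gamma)\ln\chi . \label{eq:lam}
\end{eqnarray}
Thus the $O(nw^3)$ amplitudes of a supercell are replaced by a number of unknowns proportional to its surface, with no factor $n$.

\subsection{Local form of the MS equations}
\label{sec_local}

The matrix $g$ still couples all supercells. To remove this coupling, we treat the far waves as additional unknowns.

A supercell is called inner if all coordinates of $\vec c_\alpha$ are at most $20R$ in modulus, and outer otherwise. The unknowns are:

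(i) the coefficients $\xi_\alpha$ in $\tilde x_\alpha=x^{loc}_\alpha+Q_\alpha\xi_\alpha$;

(ii) for each inner supercell, a combination $f_\alpha$ of the $J_L(\vec r-\vec c_\alpha)$ with $l\le l_w$;

(iii) one combination $f_\infty$ of the $H_L(\vec r)$ with $l\le l_\infty$.

\noindent We put $\psi_\alpha=\psi^{near}_\alpha[\tilde x]+f_\alpha$ for inner supercells and $\psi_\alpha=f_\infty$ for outer ones. Let $\Omega$ be the shell $16R\le r\le40R$. If an inner and an outer supercell are adjacent, their neighbourhoods are empty and their balls of radius $2w$ lie in $\Omega$.

The unknowns are fixed by minimizing
\begin{eqnarray}
\fl \cF=\sum_\alpha\|(M_\alpha\tilde x_{\cN_\alpha}-tU^Tf_\alpha-y)_\alpha\|^2+\sum_{(\alpha,\beta)}\|\Pi_\alpha(\psi_\alpha-\psi_\beta)\|^2_{B_\alpha(w)}\nonumber\\
+\,\delta^2\Big(\|\tilde x\|^2+\sum_{\alpha\ \mathrm{inner}}\|f_\alpha\|^2_{B_\alpha(6w)}+\|f_\infty\|^2_\Omega\Big).
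\label{eq:F}
\end{eqnarray}
The first sum is over the supercells which contain sites. The second is over ordered pairs of adjacent supercells, not both outer. In $\psi_\alpha-\psi_\beta$, the sources common to both neighbourhoods cancel, so this difference is a regular free wave in $B_\alpha(2w)$. The last term makes the minimizer unique, and the minimizer is linear in $y$. We now prove, in four steps, that it satisfies
\begin{equation}
\|\tilde x-M^{-1}y\|=O^*(\delta)\quad\mbox{for }\|y\|\le1 .
\label{eq:err}
\end{equation}

1. {\it The minimum is small.} Let $x=M^{-1}y$. We try the $\xi_\alpha$ of Eq.~\ref{eq:approx} and $f_\alpha=\Pi_\alpha\psi^{far}_\alpha[x]$. For $f_\infty$ we try the multipole expansion of $G_0Ux$ up to $l_\infty$. By Eq.~\ref{eq:trunc}, $\psi_\alpha-G_0Ux$ is $O^*(\delta)$ on $B_\alpha(3w)$ for inner $\alpha$. This ball contains $B_\beta(w)$ for all adjacent $\beta$. The same equation, applied to $G_0(\vec r-\vec r\,')$ as a function of $\vec r\,'$ with $r_0=2R$, shows that $f_\infty-G_0Ux$ is $O^*(\delta)$ on $\Omega$. Together with Eq.~\ref{eq:split}, this makes both sums of residuals $O^*(\delta^2)$. The norms in the last term are $O^*(1)$. Hence $\min\cF=O^*(\delta^2)$.

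2. {\it Adjacent waves agree.} At the minimum, the last term of $\cF$ shows that $\tilde x$, $f_\alpha$ and $f_\infty$ have norms $O^*(1)$. Then $\psi_\alpha-\psi_\beta$ is $O^*(1)$ on $B_\alpha(2w)$. By Eq.~\ref{eq:trunc} with $r_0=w$, its part with $l>l_w$ is $O^*(\delta)$ on $B_\alpha(w)$. The other part is controlled by $\cF$, so
\begin{equation}
\|\psi_\alpha-\psi_\beta\|_{B_\alpha(w)}=O^*(\delta).
\label{eq:jump}
\end{equation}
The supercell $\alpha$ lies in $B_\alpha(0.87w)$. By the interior gradient estimate for free waves, $\nabla(\psi_\alpha-\psi_\beta)$ is also $O^*(\delta)$ on it.

3. {\it The far waves are correct.} Let $\varphi_\beta$ be a smooth partition of unity with bounded first and second derivatives, where $\varphi_\beta$ vanishes farther than $w/4$ from the supercell $\beta$. Put $\psi=\sum_\beta\varphi_\beta\psi_\beta$. On the support of $\varphi_\beta$ we have $(\nabla^2+\kappa^2)\psi_\beta=U\tilde x$. Since $\sum_\beta\varphi_\beta=1$, we obtain in the supercell $\alpha$
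\begin{equation}
\fl (\nabla^2+\kappa^2)\psi=U\tilde x+q,\qquad q=\sum_\beta(2\nabla\varphi_\beta\cdot\nabla+\nabla^2\varphi_\beta)(\psi_\beta-\psi_\alpha).
\end{equation}
Pairs of outer supercells do not contribute. Hence $q$ is supported in $r\le40R$, and $\|q\|=O^*(\delta)$ by step 2. At large distance $\psi=f_\infty$ is outgoing, so that $\psi=G_0(U\tilde x+q)$. Since $|G_0|\le1/(4\pi r)$, $G_0q$ is $O^*(\delta)$ on the cluster.

The spheres of the sites of $\alpha$ lie in $B_\alpha(w)$, and they meet the support of $\varphi_\beta$ only if $\beta$ is equal or adjacent to $\alpha$. On these spheres $\psi_\alpha-\psi=\sum_\beta\varphi_\beta(\psi_\alpha-\psi_\beta)$ is $O^*(\delta)$ by Eq.~\ref{eq:jump}. Therefore, on the same spheres,
\begin{equation}
f_\alpha-\psi^{far}_\alpha[\tilde x]=\psi_\alpha-G_0U\tilde x=O^*(\delta).
\end{equation}

4. {\it The amplitudes are correct.} We insert the last relation in the first sum of $\cF$ and use Eq.~\ref{eq:split}. This gives $\|M\tilde x-y\|=O^*(\delta)$, and Eq.~\ref{eq:err} follows from $\|M^{-1}\|\le\chi$.

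\subsection{Comparisons with the partitioning by angular momentum}
\label{sec_comp}

In Ref.~\cite{Xu}, the global problem is solved for the $a=(l_{pt}+1)^2N$ low-$l$ amplitudes. The other $b=nN-a$ amplitudes are eliminated approximately, with their block $D$ of $M$ set to the unit matrix. The present partitioning differs in three points.

(i) Scattering between high angular momenta is kept to all orders. The error is controlled by the single parameter $w$, and decreases exponentially with it.

(ii) For bounded $\gamma$ and $\lambda_\alpha$, the global problem has $O(R^3/w)$ unknowns. A higher accuracy does not make it larger.

(iii) The global problem is sparse. A plane through the cluster cuts $O(R^2/w^2)$ supercells with $O(w^2)$ unknowns each. The product does not contain $w$, and this is why the accuracy drops out of the leading cost.

\subsection{Formalism in different types of calculations}
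\label{sec_cost}

We count operations in exact arithmetic. A dense factorization or singular value decomposition of order $k$ counts as $O(k^3)$. Single-site quantities, Bessel functions, their norms and Gaunt coefficients are regarded as tabulated. Three steps are common to all calculations.

1. {\it Compute $M_\alpha^{-1}$ and $Q_\alpha$.} Let $N_\alpha$ be the number of sites within a fixed number of supercells from $\alpha$. Then $N_\alpha\le Cw^3$ and $\sum_\alpha N_\alpha\le CN$. The cost is at most $C\sum_\alpha(nN_\alpha)^3\le Cn^3Nw^6$.

2. {\it Form the normal equations of $\cF$.} The coefficients needed are structure constants and translation coefficients of regular waves. Each is a Gaunt sum with at most $2\min(l,l')+1$ terms. The residuals attached to $\alpha$ involve only supercells within distance 7, and cost $C(nN_\alpha+w^2)^3$. Summed over the $O(R^3/w^3)$ inner supercells, this is at most $C(n^3Nw^6+R^3w^3)$. The $O(R^2)$ coefficients of $f_\infty$ appear in $O(R^2)$ residuals, which costs at most $CR^6$.

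The resulting matrix $A$ is Hermitian, positive definite and independent of $y$. It couples supercells up to distance 14, and it couples $f_\infty$ only to the surface layer of the cube of inner supercells. By Eq.~\ref{eq:rank}, the supercell $\alpha$ carries $d_\alpha\le C(1+\gamma+\lambda_\alpha)w^2$ unknowns.

3. {\it Factorize $A$ by nested dissection} \cite{George}. We treat all pairs of supercells up to distance 20 as coupled. The surface layer and $f_\infty$ are eliminated last. The remaining cube is cut into eight by three slabs, each 20 supercells thick, and so on recursively. The slabs of a cube are eliminated after its eight parts, and cubes of bounded side are eliminated as a whole. No pivoting is needed, because $A$ is positive definite.

Each elimination is a dense operation on a front $F$, which consists of the slabs of one cube and the inner supercells within distance 20 around that cube. For a cube with $k$ supercells on a side, $|F|\le Ck^2$, and there are $O((R/wk)^3)$ such cubes. The last front is the surface layer, to which $f_\infty$ adds $O(R^2)$ unknowns. The sum over the levels is geometric, so $Z=\sum_F|F|^3\le C(R/w)^6$. By H\"older's inequality, the cost is at most
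\begin{equation}
\fl CR^6+C\sum_F\Big(\sum_{\alpha\in F}d_\alpha\Big)^3\le CR^6+C\sum_F|F|^2\sum_{\alpha\in F}d_\alpha^3\le C(1+\gamma+\lambda)^3R^6,
\label{eq:ND}
\end{equation}
where
\begin{equation}
\lambda^3=\sum_\alpha\omega_\alpha\lambda_\alpha^3,\qquad\omega_\alpha=Z^{-1}\sum_{F\ni\alpha}|F|^2 .
\label{eq:mean}
\end{equation}
The weights $\omega_\alpha$ sum to 1 and do not depend on the energy.

\subsubsection{$\tau^{00}$ or $\tau^{i0}$}

These blocks are needed for X-ray absorption and photoemission. We take for $y$ the $n$ columns of $t^0$, solve the normal equations by substitution and form $\tilde x$. On a front with $k$ unknowns, the substitution costs $Cnk^2\le C(n^3+k^3)$. Some fronts lie in empty space, so we bound their total as follows. There are at most $C(R/w)^3$ fronts. If $n\le w^2$, then $n\le k$ on every front, and Eq.~\ref{eq:ND} covers the cost. If $n>w^2$, we use the fact, shown in the next paragraph, that the right-hand side of the normal equations lives on a bounded number of supercells. It is then enough to solve for $n'=\min(n,d)$ vectors, where $d$ is the number of unknowns of these supercells. In all cases, the cost beyond Eq.~\ref{eq:ND} and step 1 is at most $Cn^3R^3$. For a compact cluster, $R^3=O(N)$, this is smaller than the bound for step 1.

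\subsubsection{$\tau^{ii}$}

Let $y$ be supported in the supercell $\alpha$. Then $x^{loc}$ vanishes beyond distance 6 from $\alpha$, and the residuals have no constant term beyond distance 13. The right-hand side of the normal equations therefore vanishes beyond distance 20. It has no component on $f_\infty$, because the residuals containing $f_\infty$ involve no site. Hence $\xi_\alpha$ needs only the blocks of $A^{-1}$ between supercells within distance 20.

Each of these blocks lies in a front, and they are obtained by selected inversion \cite{ET}. Let $e$ be the unknowns eliminated in a front and $o$ its other unknowns. Let $A'$ be the Schur complement at that stage, and $Y=(A'_{ee})^{-1}A'_{eo}$. Then
\begin{equation}
\fl (A^{-1})_{eo}=-Y(A^{-1})_{oo},\qquad (A^{-1})_{ee}=(A'_{ee})^{-1}+Y(A^{-1})_{oo}Y^\dagger .
\end{equation}
The set $o$ is contained in the parent front, so these relations can be applied in the reverse order of elimination. Their cost is again bounded by Eq.~\ref{eq:ND}. Forming $\tau^{ii}$ for all sites of $\alpha$ costs $C(nN_\alpha+w^2)^3$, as in step 2.

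\subsubsection{Density of states}

The density of states of cell $i$ is the sum of a single-site term and $-\pi^{-1}\mathrm{Im}\,\mathrm{tr}(\tau^{ii}O^i)$, where $O^i$ contains integrals of products of local solutions \cite{Xu}. An error $\varepsilon$ in $\tau^{ii}$ changes it by at most $\pi^{-1}\varepsilon\sum_ks_k(O^i)$.

\section{Results and discussions}

\subsection{Accuracy and number of operations}
\label{sec_main}

{\bf Theorem.} {\it There is a constant $C_0$, depending only on $\rho$, $\kappa_{max}$ and $\theta$, with the following property. Let $0<\varepsilon<1$ and $w=C_0\ln(R\chi/\varepsilon)$, and let Eq.~\ref{eq:chi} hold.

(i) The method defines a matrix $\tilde\tau$ with $\|\tilde\tau-\tau\|\le\varepsilon$. All blocks $\tilde\tau^{ii}$ and one block column $\tilde\tau^{i0}$ are obtained with
\begin{equation}
N_{op}\le C(1+\gamma+\lambda)^3R^6+C(l_{max}+1)^6(Nw^6+R^3).
\label{eq:main}
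\end{equation}
For a compact cluster, $R^3=O(N)$, the first term is quadratic in $N$ and the second is $O((l_{max}+1)^6Nw^6)$.

(ii) At every energy, $\lambda\le C(1+\gamma)\ln\chi$.

(iii) Let $\cD$ be a simply connected domain in $0<|\kappa|<\kappa_{max}$, in which the unnormalized $t$ and $g$ are analytic and in which $\theta$ and $\gamma$ are uniform bounds. Let $\kappa_0\in\cD$. For fixed $w$, the mean over any compact smooth arc in $\cD$ satisfies
\begin{equation}
\langle\lambda^3\rangle\le C'\Big[1+\gamma+\max_\alpha\lambda_\alpha(\kappa_0)\Big]^3 .
\label{eq:avg}
\end{equation}
Here $C'$ depends only on $\rho$, $\kappa_{max}$, $\theta$, $\cD$, $\kappa_0$ and the arc. The arc may lie on the real axis.}

\medskip
{\it Proof.} The matrix $\tilde\tau$ is the linear map $y\mapsto\tilde x$ multiplied by $t$. By Eq.~\ref{eq:err}, its error is at most $C(R\chi)^ke^{-w/2}$. For large enough $C_0$, this is below $\varepsilon$ and $w\ge\max(12,10\rho)$. If $w\le R$, Eq.~\ref{eq:main} is the sum of the costs found in Sec.~\ref{sec_cost}. If $w>R$, we set $\lambda=0$ and invert $M$ directly. Since $N\le CR^3$, this costs $C(nN)^3\le Cn^3Nw^6$. Part (ii) follows from Eqs.~\ref{eq:lam} and \ref{eq:mean}. Part (iii) is proved in Appendix C. $\square$

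\subsection{Non-overlapping spheres}

Consider finitely many atomic species, placed arbitrarily in spheres which may touch but do not overlap. The potentials need not be spherical, and we only require $|V|\le Z_0/r$. Let $t^i$ be the exact transition matrix truncated at $l_{max}$. Here $\gamma=0$, and we check that the other quantities in Eq.~\ref{eq:avg} are bounded independently of $l_{max}$.

We write $V=v\sigma v$ with $v=|V|^{1/2}$ and $|\sigma|=1$. The single-site transition operator is $T=v\sigma(1-vG_0v\sigma)^{-1}v$, and $t_{LL'}=\int u_LTu_{L'}\,d\vec r$. The operator $vG_0v$ is Hilbert--Schmidt and entire in $\kappa$, and it tends to zero as $\kappa\to i\infty$. Hence the inverse is meromorphic, and
\begin{equation}
\|t^i\|\le Z_0\,\|(1-vG_0v\sigma)^{-1}\|\,\sup_L\int\frac{|u_L|^2}{r}\,d\vec r .
\end{equation}
The supremum is bounded for bounded $\kappa$, because $(2l+1)!!\,j_l(z)/z^l\to1$ locally uniformly as $l\to\infty$. On the imaginary axis $|j_l|$ increases with $r$, so the supremum is at most $3/(2\rho_i)$, where $\rho_i$ is the radius of the sphere. There we also have $\|g\|\le2/|\kappa|^2$, since $U$ is an isometry and $g$ is $U^TG_0U$ without its diagonal blocks. We can therefore fix an imaginary $\kappa_0$ at which $\|tg\|\le1/2$ for every subcluster, so that all $\lambda_\alpha(\kappa_0)$ vanish.

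Take any simple arc which avoids $\kappa=0$ and the single-site poles. We extend it to $\kappa_0$, still avoiding these points, and choose for $\cD$ a thin neighbourhood of the extended arc. For a compact cluster, and a bound $\chi$ valid on the arc, the Theorem gives the mean cost per energy
\begin{equation}
\langle N_{op}\rangle\le cN^2+c\,(l_{max}+1)^6N\ln^6(N\chi/\varepsilon).
\end{equation}
The constant $c$ depends only on the species, the energy window and the bound on $R^3/N$. It is independent of $l_{max}$, $\varepsilon$, $\chi$ and the arrangement of the atoms.

For real MT potentials with $|V|\le V_0$ and a broadening $\eta=\mathrm{Im}\,E>0$, Eq.~\ref{eq:chi} holds automatically. The truncated $t$ is then the exact transition matrix of $V$ restricted to $l\le l_{max}$, which is a self-adjoint operator of norm at most $V_0$. For any subcluster, $\tau$ consists of matrix elements of $V+VGV$ with this operator, and $\|G\|\le1/\eta$. So $\|t\|$ and $\|\tau\|$ are at most $V_0+V_0^2/\eta$. Since $\|g\|\le2/\eta$ and $M^{-1}=I+\tau g$, we can take $\chi=2+2V_0/\eta+2V_0^2/\eta^2$.

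\subsection{Space-filling cells}

The Theorem applies without change to FP matrices. Besides $\theta$, the bound on the leading term contains $\gamma$ and the resonance density. By Eq.~\ref{eq:avg}, the latter is controlled on average by its value at a single energy, which may be strongly damped.

The number $\gamma$ is directly related to the approximation of Ref.~\cite{Xu}. Let $X=t^ig^{ij}$ for an overlapping pair, and let $X_{bb}$ be its part with both angular momenta above $l_{pt}$. This is a block of $I-D$. The rest of $X$ has rank at most $2(l_{pt}+1)^2$ and norm at most $2\|X\|$. By Eq.~\ref{eq:S2} below, for any $l_{pt}$,
\begin{equation}
\cS(X)\le4(l_{pt}+1)^2\ln(1+4\|X\|^2)+2\|X_{bb}\|_{HS}^2 .
\end{equation}
The method of Ref.~\cite{Xu} needs the whole of $I-D$ to be negligible. Here it is enough that $\|X\|$ and $\|X_{bb}\|_{HS}$ are bounded for overlapping neighbours, and then $\gamma=O((l_{pt}+1)^2)$ whatever $l_{max}$ is. We do not prove that these norms stay bounded as $l_{max}\to\infty$ for every shape of the cells. If they grow, the cost increases as in Eq.~\ref{eq:main}, and the error bound is unchanged.

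\subsection{Other fast methods and limitations}

Table~\ref{tab} compares the leading costs for the blocks $\tau^{ii}$.

\begin{table}[h]
\caption{\label{tab}Leading number of operations for all $\tau^{ii}$ of a compact cluster. In the second line, $p$ is the fraction of elements kept in the sparse block and $c_s$ is an overhead factor \cite{Xu}. The last two lines are up to constants, and $r_c\sim\ln(1/\varepsilon)$.}
\begin{center}
\begin{tabular}{lll}
\hline
Method & Leading term & Error\\
\hline
Direct inversion & $(a+b)^3\propto N^3$ & none\\
Xu {\it et al.} & $a^3+c_spa^2b\propto N^3$ & no bound\\
Screening, downfolding, dissection & $(l_{pt}+1)^6r_c^3N^2$ & set by $r_c$\\
This work & $(1+\gamma+\lambda)^3N^2$ & at most $\varepsilon$\\
\hline
\end{tabular}
\end{center}
\end{table}

Hierarchical solvers which merge boundary operators \cite{GBM,Cai} have the exponent of nested dissection, but their largest matrices grow with the order of the boundary discretization. Skeletonization solvers \cite{Minden} compress numerically, and their operation counts rest on assumptions about the ranks. We know of no earlier proof, for MS equations, of a quadratic cost with a coefficient independent of the accuracy.

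When $\tau$ can be truncated at a radius $R_z$, linear-scaling methods are cheaper than any quadratic method for large enough $N$. Our solver can then be used inside them. At bulk density, we tile the system with cubes of side $R_z$ and apply the Theorem to each cube with a buffer of width $R_z$. The cost per site is of order $(1+\gamma+\lambda)^3R_z^3+n^3w^6$. This is to be compared with $n^3R_z^9$ for a direct inversion in each zone \cite{LSMS}, and with at least $n^3R_z^3$ per iteration for an iterative solution \cite{Thiess}.

The result has three limitations. First, it is asymptotic. The constants are large and have not been optimized, we report no numerical test, and we claim no gain for clusters of a few thousand atoms. Second, for a flat sheet such as graphene, $R^6$ is of order $N^3$, so we gain the control of the error but not a lower exponent. Third, $\varepsilon$ is measured from the standard calculation at the same $l_{max}$. The error of that truncation and rounding errors are not treated.

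\section{Conclusion}

We have replaced the partitioning of the scattering matrix by angular momentum with a partitioning into local amplitudes and supercell channels. Together with a local form of the MS equations, it gives the blocks of $\tau$ needed for spectroscopies and for the density of states within any prescribed error. For compact clusters the cost is quadratic in the number of sites instead of cubic. For non-overlapping spheres, the mean coefficient of $N^2$ is bounded independently of $l_{max}$ and of the tolerance. For space-filling cells the same holds as long as $\theta$, $\gamma$ and the resonance density at one energy stay bounded. Finding the smallest neighbourhoods and cutoffs which work in practice is left to numerical studies.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The estimates of this Appendix hold for all complex $\kappa$ with $0<|\kappa|\le\kappa_{max}$.

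\subsection*{A. Truncation of spherical waves}

We have
\begin{equation}
j_l(z)=\frac{z^l}{(2l+1)!!}\prod_k\Big(1-\frac{z^2}{z_{l,k}^2}\Big),
\end{equation}
where the positive zeros satisfy $z_{l,k}>l$ and $\sum_kz_{l,k}^{-2}=1/(4l+6)$ \cite{Watson}. For $|z|\le l/2$, the logarithm of the product is therefore at most $|z|^2/(3l)$ in modulus. For $r\le r_0$ and $l\ge4|\kappa|r_0$, this gives
\begin{equation}
|j_l(\kappa r)|\le2^{-l}e^{l/12+l/48}|j_l(2\kappa r)|\le e^{-l/2}|j_l(2\kappa r)| .
\end{equation}
We square, integrate over $r<r_0$ and use the orthogonality of the $Y_L$ to obtain Eq.~\ref{eq:trunc}.

\subsection*{B. Number of channels}

{\it Properties of $\cS$.} We have $\cS(X)=\ln\det(I+X^\dagger X)\le\|X\|_{HS}^2$, and
\begin{eqnarray}
\cS(Y_1XY_2)\le\max(1,\|Y_1\|\|Y_2\|)^2\,\cS(X), \label{eq:S1}\\
\cS(X+Y)\le2\cS(X)+2\cS(Y). \label{eq:S2}
\end{eqnarray}
The first relation follows from $\ln(1+ku)\le k\ln(1+u)$ for $k\ge1$. The second also uses $(X+Y)^\dagger(X+Y)\le2X^\dagger X+2Y^\dagger Y$, and $\det(I+P_1+P_2)\le\det(I+P_1)\det(I+P_2)$ for positive $P_1$, $P_2$. We need the inequalities of Weyl and Horn \cite{GK} in the following form, where $z_j$ are the eigenvalues of $X$:
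\begin{eqnarray}
\sum_j\ln(1+|z_j|^2)\le\cS(X),\qquad\sum_k\ln[1+s_k(X^2)]\le\cS(X), \label{eq:Weyl}\\
\prod_{k\le r}s_k(XY)\le\prod_{k\le r}s_k(X)s_k(Y). \label{eq:Horn}
\end{eqnarray}

\medskip\noindent
{\it Singular values of an inverse.} For any invertible matrix $I-K$, we claim that
\begin{equation}
s_r\big((I-K)^{-1}\big)\le3\exp\frac{24\,\cS(K)+13\,\cL(I-K)}{r}.
\label{eq:inv}
\end{equation}
In a Schur basis, $I-K=\Delta-Y$, where $\Delta=\mathrm{diag}(\mu_j)$ and $Y$ is strictly upper triangular. By Eqs.~\ref{eq:S2} and \ref{eq:Weyl}, $\cS(Y)\le4\cS(K)$. We write $\Delta^{-1}=\Delta_1\Delta_2$, where $\Delta_2$ is diagonal with elements $\max(1,1/(2|\mu_j|))$. Then $\|\Delta_1\|\le2$ and $\ln\det\Delta_2=\cL$. Since $I+\Delta_2YY^\dagger\Delta_2\le\Delta_2(I+YY^\dagger)\Delta_2$, the nilpotent matrix $X=\Delta^{-1}Y$ satisfies
\begin{equation}
\cS(X)\le4[\cS(Y)+2\cL]\le16\cS(K)+8\cL .
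\end{equation}
Now $(I-K)^{-1}=(I+X)(I-X^2)^{-1}\Delta^{-1}$. We bound the product of the $r$ largest singular values of each factor. For $I+X$ it is at most $2^{r/2}e^{\cS(X)/2}$, and for $\Delta^{-1}$ it is at most $2^re^{\cL}$. Because $\det(I-X^2)=1$, the product for $(I-X^2)^{-1}$ equals the product of all but the $r$ smallest singular values of $I-X^2$. This is at most $\prod_k[1+s_k(X^2)]\le e^{\cS(X)}$. Eq.~\ref{eq:Horn} then gives Eq.~\ref{eq:inv}.

\medskip\noindent
{\it The weighted scattering matrix.} Let $K=I-M_\alpha$. We put the origin at $\vec c_\alpha$, so that all spheres of $\cN_\alpha$ lie in the ball $r<12w$. Let $\vec e$ be one of the six signed coordinate directions, which we call the $z$ axis. Let $W$ be the diagonal matrix equal to $\exp(\vec e\cdot\vec R_i)$ on site $i$. We claim that
\begin{equation}
\cS(WKW^{-1})\le C(1+\gamma)w^3 .
\label{eq:weighted}
\end{equation}

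We write $K=tU^TG_0U+K'$. By Eq.~\ref{eq:g}, $K'^{ij}$ vanishes unless $i=j$ or the two spheres overlap. The kernel $G_0$ is square integrable on $B_i\times B_j$, and the weights change such a block by a factor at most $e^{2\rho}$. So each weighted block has $\cS\le C(1+\gamma)$. These $O(w^3)$ blocks can be split into a bounded number of families, each with at most one block in any row or column. Within a family $\cS$ is additive. By Eq.~\ref{eq:S2}, $K'$ obeys Eq.~\ref{eq:weighted}.

In the other term, $W$ commutes with $t$, and the bounded factors $\exp[\pm\vec e\cdot(\vec r-\vec R_i)]$ can be absorbed in the functions $u^i_L$. By Eq.~\ref{eq:S1}, it remains to show that the kernel $e^{z}G_0(\vec r-\vec r\,')e^{-z'}$ on the ball $r<12w$ has $\cS\le Cw^3$.

Following Ref.~\cite{Haehner}, we take a period $P=72w$ and define
\begin{equation}
G_P(\vec r)=\frac1{P^3}\sum_{\vec k}\frac{e^{i\vec k\cdot\vec r}}{\Sigma(\vec k)},\qquad\Sigma(\vec k)=\kappa^2+1-k^2-2ik_z .
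\end{equation}
Here $\vec k$ runs over $(2\pi/P)\mathbb{Z}^3$ shifted by $(\frac12\mathrm{Im}\,\kappa^2+\pi/P)\vec e$, so that $|\Sigma|\ge|\mathrm{Im}\,\Sigma|\ge2\pi/P$.

The number $m(u)$ of vectors with $|\Sigma|\le u$ is at most $Cw^3u^{3/2}$. For $u\ge1$ this follows from $k^2\le Cu$. For $2\pi/P\le u\le1$, the imaginary part leaves at most $Cwu$ values of $k_z$, and there are at most $Cw$ values of $k_x$. The real part then confines $k_y^2$ to an interval of length $2u$, which leaves at most $Cw\sqrt u$ values of $k_y$.

On the periodic cube, the convolution with $G_P$ has the singular values $1/|\Sigma|$, and the restriction to the ball cannot increase them. Hence
\begin{equation}
\cS(G_P)\le\int_0^\infty\frac{2\,m(u)\,du}{u(1+u^2)}\le Cw^3 .
\end{equation}
The same count shows that the squared norm of the function $G_P$ on the cube, $P^{-3}\sum|\Sigma|^{-2}$, is at most $Cw^{1/2}$.

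By construction, $(\nabla^2+\kappa^2)(e^{-z}G_P)=\delta(\vec r)$ for $r<P$. So $f=G_0-e^{-z}G_P$ is a regular free wave there, and its norm on $r<36w$ is at most $e^{Cw}$. Our kernel equals
\begin{equation}
G_P(\vec r-\vec r\,')+e^{z}f(\vec r-\vec r\,')e^{-z'} .
\end{equation}
For each $\vec r\,'$, we apply Eq.~\ref{eq:trunc} to $f(\vec r-\vec r\,')$ with $r_0=12w$ and $l_0=\lceil C_1w\rceil$. For a large enough constant $C_1$, the remainder has Hilbert--Schmidt norm at most 1, weights included. The truncated part has rank at most $(l_0+1)^2\le Cw^2$ and norm at most $e^{Cw}$, so it has $\cS\le Cw^3$. Eq.~\ref{eq:S2} completes the proof of Eq.~\ref{eq:weighted}.

\medskip\noindent
{\it Proof of Eq.~\ref{eq:rank}.} Every site $j$ of the rim has $\vec e\cdot\vec R_j\le-3w/2$ for one of the six directions, and every site $i$ of $\alpha$ has $\vec e\cdot\vec R_i\ge-w/2$. We split the columns of $[M_\alpha^{-1}]_{\alpha\,\cR_\alpha}$ accordingly into six blocks $X_e$. Since
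\begin{equation}
(M_\alpha^{-1})^{ij}=e^{-\vec e\cdot\vec R_i}\big[(I-WKW^{-1})^{-1}\big]^{ij}e^{\vec e\cdot\vec R_j},
\end{equation}
we have $s_r(X_e)\le e^{-w}s_r((I-WKW^{-1})^{-1})$. A similarity transformation does not change the eigenvalues, so $\cL(I-WKW^{-1})=\lambda_\alpha w^3$. Eqs.~\ref{eq:inv} and \ref{eq:weighted} give
\begin{equation}
s_r(X_e)\le3\exp\big[-w+C(1+\gamma+\lambda_\alpha)w^3/r\big].
\end{equation}
For $r=\lceil4C(1+\gamma+\lambda_\alpha)w^2\rceil$, this is at most $3e^{-3w/4}$. The singular value of index $6r$ of the whole block is then at most $18e^{-3w/4}$, which is below $\delta$ for $w\ge12$. Thus $\mathrm{rank}\,Q_\alpha\le6r+(l_w+1)^2$.

\medskip\noindent
{\it Proof of Eq.~\ref{eq:lam}.} By Eqs.~\ref{eq:Weyl} and \ref{eq:weighted}, the eigenvalues $z_j=1-\mu_j$ of $K$ satisfy
\begin{equation}
\sum_j\ln(1+|z_j|^2)\le S_0,\qquad S_0=C(1+\gamma)w^3 .
\label{eq:S0}
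\end{equation}
If $|\mu_j|<1/2$ then $|z_j|>1/2$, so there are at most $S_0/\ln(5/4)$ such eigenvalues. Each has $|\mu_j|\ge1/\chi$.

\subsection*{C. Average over the energy}

We fix $\alpha$ and write $\cL(\kappa)$ for $\cL(M_\alpha)$. We may assume that $\cL(\kappa_0)$ is finite. For $|\zeta|=1$, let
\begin{equation}
h(z)=(1-z)(1+z+\zeta z^2)=1+(\zeta-1)z^2-\zeta z^3 .
\end{equation}
The function $\det h(K)=\prod_jh(z_j)$ is analytic in $\cD$, because it does not depend on the normalization. We always have $|h(z)|\le(1+|z|^2)^3$ and $|h(z)|\le2|1-z|(1+|z|^2)$. Using the second bound when $|1-z_j|<1/2$, and Eq.~\ref{eq:S0}, we get
\begin{equation}
\ln|\det h(K)|\le3S_0-\cL(\kappa).
\end{equation}
The mean of $\ln|h(z)|$ over $\zeta$ is $\ln|1-z|+\max(\ln|1+z|,2\ln|z|)$. For $|z|\le1/2$, it is at least $\ln(1-|z|^2)\ge-2\ln(1+|z|^2)$. For $|z|>1/2$, it is at least $\ln(2|1-z|)-3\ln2$, and $3\ln2\le10\ln(1+|z|^2)$. So we can fix $\zeta$ such that $\ln|\det h(K)|\ge-10S_0-\cL(\kappa_0)$ at $\kappa_0$. The analytic function $f=e^{-3S_0}\det h(K)$ then satisfies
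\begin{equation}
\fl |f|\le1,\qquad\cL(\kappa)\le-\ln|f(\kappa)|,\qquad-\ln|f(\kappa_0)|\le S_1=13S_0+\cL(\kappa_0).
\end{equation}

The rest is the classical minimum-modulus argument \cite{Levin}. We map $\cD$ conformally on the disc $|s|<1$, with $\kappa_0$ at the centre. The arc lies in $|s|\le r_1$ for some $r_1<1$, and we choose $r_1<r_2<1$. By Jensen's formula, $f$ has at most $S_1/\ln(1/r_2)$ zeros $s_j$ in $|s|<r_2$. We divide $f$ by their Blaschke product for this smaller disc. The quotient has no zero there, its modulus is at most 1, and its modulus at the centre is at least $e^{-S_1}$. By Harnack's inequality, its modulus is at least $e^{-C'S_1}$ on the arc. Each Blaschke factor has modulus at least $|s-s_j|/2$. On the arc we therefore have
\begin{equation}
\cL(\kappa)\le C'S_1+\sum_j\ln\frac{2}{|s-s_j|}.
\end{equation}
Each logarithm has a bounded $L^3$ norm on a smooth arc, uniformly in $s_j$. Minkowski's inequality gives $\langle\cL^3\rangle^{1/3}\le C'S_1$. We divide by $w^3$, take the cube and sum over $\alpha$ with the weights of Eq.~\ref{eq:mean} to obtain Eq.~\ref{eq:avg}.

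\end{document}
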